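\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathcal P}}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}
\def\irr{{\rm irr}}

\title{A short proof that most hyperelliptic curves over $\Q$\\ have no rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of Bhargava's theorem~\cite{Bh}
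that hyperelliptic curves of large genus rarely have a rational point.
Let $g\geq1$ and $n=2g+2$. As in~\cite{Bh}, we count hyperelliptic curves of
genus $g$ over $\Q$ by counting the equations
\[
z^2=f(x,y)=f_0x^n+f_1x^{n-1}y+\cdots+f_ny^n
\]
in which $f$ has integer coefficients and nonzero discriminant, ordered by the
height $\max_i|f_i|$. Write $\rho_g$ for the lower density of the curves that
have no rational point.

\begin{theorem}[Bhargava]\label{main}
We have $\rho_g=1-o(2^{-g})$ as $g\to\infty$. In particular, $\rho_g\to1$.
\end{theorem}

More precisely, we show that there is an absolute constant $\eta>0$ such that
\begin{equation}\label{rate}
1-\rho_g=O\bigl(2^{-g-\eta g^{1/7}}\bigr).
\end{equation}
This is the sharpest form of the theorem given in \cite[\S5]{Bh}, where an
unspecified positive exponent stands in place of $1/7$. We also obtain
$1-\rho_g\leq384\cdot2^{-g}$ for every $g\geq1$.

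In each genus, more than $75\%$ of the curves have points over all completions
of $\Q$ (see \cite{PS} and \cite[\S1]{BGW}). So Theorem~\ref{main} has the
following consequence, also drawn in~\cite{Bh}.

\begin{corollary}
Among the everywhere locally soluble hyperelliptic curves of genus $g$, the
counterexamples to the Hasse principle have lower density $1-o(2^{-g})$.
\end{corollary}

The strategy is Bhargava's. A rational point expresses $\pm f$ as the
determinant of a pencil of integral symmetric matrices. The pencils so obtained
are locally very constrained, and they have too few $\SL_n(\Z)$-orbits to
account for more than a small proportion of all $f$. In~\cite{Bh} this plan is
carried out by classifying the orbits, using Wood's parametrization~\cite{Wood}
by ideal classes, and then counting them asymptotically. The extension to points
of odd degree by Bhargava, Gross and Wang~\cite{BGW} uses the same
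parametrization and the same count, and Bhargava, Shankar and Wang~\cite{BSW}
carry the method over to global fields. Laga and Thorne~\cite{LT} give another
construction of the integral orbits, based on Grothendieck duality.

We need neither the classification nor the asymptotic count. There are three
reasons for this.

First, the pencil attached to a point can be taken to be tridiagonal, and the
local constraints can be read off directly from the formula. Over $\R$ they come
from connectedness, and the decisive saving at the prime $2$ comes from counting
linear equations over $\F_2$. No orders, ideal classes, descent maps or $p$-adic
integrals appear.

Second, we bound the number of forms and not the number of orbits. We may
therefore discard the reducible forms, and those near the discriminant locus,
without asking how many orbits they have. What remains is local in the space of
real forms, so the inverse function theorem replaces the construction of
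fundamental sets.

Third, one inequality (Proposition~\ref{cusp}) bounds the lattice point count by
an integrable function on an entire Siegel set. Fatou's lemma then does the work
of the division into main body and cusp, of the case analysis in the cusp, and
of Davenport's lemma.

The only substantial results quoted in the proof of Theorem~\ref{main} are the
classical reduction theory of $\SL_n(\Z)$ and Minkowski's formula for its
covolume. We do not reprove the further results of~\cite{Bh} on fake $2$-Selmer
sets, the Brauer--Manin obstruction, and small genera.

Several ingredients besides the strategy are borrowed. Our pencil is obtained by
adding a row and column to the symmetric companion pencil of an odd degree
polynomial, due to Fiedler~\cite{Fi} and to Antoniou and
Vologiannidis~\cite{AV}. The use of large stabilizers to make local densities
small is from \cite[\S3]{Bh}. The constancy of the Jacobian in Lemma~\ref{jac}
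is a principle of Bhargava and Shankar~\cite{BS}, and we evaluate it as one does
in Weyl's integration formula. Averaging over a compact subset of the group is
Bhargava's method~\cite{Bh5,BS}. Proposition~\ref{cusp} uses the antidiagonal
weights that underlie the cusp estimate in \cite[\S4]{Bh}, and its form recalls
the convergence arguments for the Siegel--Weil formula~\cite{We65}.

We construct the pencils in Section~\ref{construction} and study them locally in
Section~\ref{local}. Section~\ref{counting} contains the counting argument, and
Section~\ref{mainproof} completes the proof.

\section{Construction of a tridiagonal pencil from a rational point}
\label{construction}

For a commutative ring $R$, let $U(R)$ be the module of binary $n$-ic forms over
$R$. Let $V(R)$ be the module of \emph{pencils} $M=Ax-By$, where $A$ and $B$ are
symmetric $n\times n$ matrices over $R$. These modules have ranks $n+1$ and
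$n(n+1)$. The group $G=\SL_n$ acts on $V$ by $h\cdot M=hMh^t$ and preserves the
\emph{invariant form}
\[
f_M=(-1)^{n/2}\det M\in U(R).
\]
For $\gamma\in\SL_2(R)$, we write $f\circ\gamma$ and $M\circ\gamma$ for the
result of applying $\gamma$ to the column vector $(x,y)^t$. This substitution
commutes with the action of $G$, and $f_{M\circ\gamma}=f_M\circ\gamma$. A form
is \emph{nondegenerate} if its discriminant is nonzero. An integral pencil $M$
is \emph{irreducible} if $f_M$ is irreducible over $\Q$.

Given $a=(c,a_1,\ldots,a_n)\in R^{n+1}$, put $\ell_i=a_{2i+1}x+a_{2i+2}y$ for
$0\leq i\leq g$, and let
\[
T(a)=\begin{pmatrix}
-y&cx&&&&&\\
cx&\ell_0&y&&&&\\
&y&0&x&&&\\
&&x&\ell_1&y&&\\
&&&\ddots&\ddots&\ddots&\\
&&&&y&0&x\\
&&&&&x&\ell_g
\end{pmatrix}\in V(R).
\]
The diagonal is $(-y,\ell_0,0,\ell_1,0,\ldots,0,\ell_g)$, and the entries next
to it are $(cx,y,x,\ldots,y,x)$.

\begin{lemma}\label{det}
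The invariant form of $T(a)$ is $c^2x^n+a_1x^{n-1}y+\cdots+a_ny^n$.
\end{lemma}

\begin{proof}
The leading principal minors satisfy $D_1=-y$, $D_2=-(c^2x^2+y\ell_0)$, and
\[
D_{2i+1}=-y^2D_{2i-1},\qquad D_{2i+2}=\ell_iD_{2i+1}-x^2D_{2i}
\qquad(1\leq i\leq g).
\]
By induction, $D_{2i+1}=(-1)^{i+1}y^{2i+1}$ and
\[
D_{2i+2}=(-1)^{i+1}\bigl(c^2x^{2i+2}+a_1x^{2i+1}y+\cdots+a_{2i+2}y^{2i+2}\bigr).
\]
Now take $i=g$.
\end{proof}

Define the $G(R)$-invariant set
\[
\PP(R)=\{(h\cdot T(a))\circ\gamma:\ h\in G(R),\ a\in R^{n+1},\ \gamma\in\SL_2(R)\}.
\]
For $f\in U(\R)$, let $\Omega_f$ be the set of $\gamma\in\SL_2(\R)$ such that
$f$ is positive on the first column of $\gamma$. If $\gamma\in\Omega_f$, write
$f\circ\gamma=c^2x^n+a_1x^{n-1}y+\cdots+a_ny^n$ with $c>0$, and set
\[
M(f,\gamma)=T(c,a_1,\ldots,a_n)\circ\gamma^{-1}.
\]
This pencil depends smoothly on $(f,\gamma)$, and its invariant form is $f$ by
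Lemma~\ref{det}.

\begin{proposition}\label{point}
If $f\in U(\Z)$ is irreducible over $\Q$ and the curve $z^2=f(x,y)$ has a
rational point, then $M(f,\gamma)\in\PP(\Z)$ for some $\gamma\in\Omega_f$.
\end{proposition}

\begin{proof}
There are coprime integers $x_0,y_0$ such that $f(x_0,y_0)$ is a perfect square.
This square is nonzero because $f$ is irreducible. Take any
$\gamma\in\SL_2(\Z)$ with first column $(x_0,y_0)^t$.
\end{proof}

\section{Orbits over fields and finite rings}\label{local}

\subsection{Stabilizers over a field}

Let $\omega(f)$ denote the number of distinct irreducible factors, up to
scalars, of a nonzero form or polynomial $f$ over a given field.

\begin{lemma}\label{stab}
Let $K$ be a field of characteristic not $2$, and let $M\in V(K)$ be such that
$f_M$ takes a nonzero value on $K^2$. Then the stabilizer of $M$ in $G(K)$ has
at least $2^{\omega(f_M)-1}$ elements. If $f_M$ is irreducible, the stabilizer
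is $\{\pm1\}$.
\end{lemma}

\begin{proof}
After a substitution from $\SL_2(K)$, we may assume that $A$ is invertible. The
characteristic polynomial of $\Theta=BA^{-1}$ is then proportional to
$f_M(x,1)$. Since $\Theta M=M\Theta^t$, we have $hMh^t=h^2M$ for all
$h\in K[\Theta]$. The algebra $K[\Theta]$ is a product of $\omega(f_M)$ local
rings. Its elements $(\pm1,\ldots,\pm1)$ form a group of order
$2^{\omega(f_M)}$ that fixes $M$, and at least half of them have
determinant~$1$.

Any $h$ that fixes $M$ commutes with $\Theta$. If $f_M$ is irreducible, then
$K[\Theta]$ is a field and is its own centralizer. Hence $h\in K[\Theta]$ and
$h^2=1$, so $h=\pm1$.
\end{proof}

\subsection{Orbits over $\R$}

Give $U(\R)$ and $V(\R)$ the Lebesgue measures for which $U(\Z)$ and $V(\Z)$
have covolume~$1$. Give $G(\R)$ the Haar measure defined at the identity by the
coordinates $Y_{ij}$, $(i,j)\neq(n,n)$, on its Lie algebra $\mathfrak{sl}_n$.
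Note that $G$ acts on both $V$ and $\mathfrak{sl}_n$ with determinant~$1$.

A \emph{section} over an open set $W\subset U(\R)$ of nondegenerate forms is a
smooth map $s:W\to V(\R)$ with $f_{s(f)}=f$ for all $f\in W$.

\begin{lemma}\label{jac}
For any section $s$ over $W$, the map $G(\R)\times W\to V(\R)$ given by
$(h,f)\mapsto h\cdot s(f)$ has Jacobian determinant $\pm2^{n-1}$ everywhere.
In particular, it is a local diffeomorphism.
\end{lemma}

\begin{proof}
By invariance we may take $h=1$, and by continuity we may assume $f_0\neq0$. Put
$M=s(f)$, and let $\pi:V\to U$ be the derivative at $M$ of the map that takes a
pencil to its invariant form. The derivative of our map is
$(\iota,\sigma):\mathfrak{sl}_n\oplus U\to V$, where $\iota(Y)=YM+MY^t$ and
$\sigma$ is a right inverse of $\pi$.

We compute $\det(\iota,\sigma)$ over $\C$, allowing any right inverse $\sigma$.
It does not change when $(M,\sigma)$ is moved by an element of $G(\C)$. Nor does
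it change when $(M,\sigma)$ is replaced by $(\mu M,\mu^{1-n}\sigma)$ with
$\mu\in\C^\times$, because $\dim\mathfrak{sl}_n=(n-1)\dim U$. Since $A^{-1}B$
has distinct eigenvalues $\theta_1,\ldots,\theta_n$, its eigenvectors are
orthogonal for both $A$ and $B$. We may therefore assume that
\[
M=\diag(L_1,\ldots,L_n),\qquad L_i=x-\theta_iy.
\]
Put $\Delta=\prod_{i<j}(\theta_i-\theta_j)$.

Write the diagonal entries of an element of $V$ as $\alpha_iL_i+\beta_iy$. We
use two groups of coordinates on $V$. The first consists of
$\alpha_1,\ldots,\alpha_{n-1}$ and the coefficients of the entries above the
diagonal. The second consists of $\alpha=\sum_i\alpha_i$ and
$\beta_1,\ldots,\beta_n$. This change of coordinates has determinant $\pm1$.

We have $\iota(Y)_{ij}=Y_{ij}L_j+Y_{ji}L_i$. Thus the second group of
coordinates vanishes on the image of $\iota$, and in the first group $\iota$ has
determinant $\pm2^{n-1}\Delta$. On the other hand,
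\[
(-1)^{n/2}\pi=\alpha\prod_jL_j+y\sum_i\beta_i\prod_{j\neq i}L_j
\]
depends only on the second group, and has determinant $\pm\Delta$ there. Indeed,
the coefficient matrix of the polynomials $P_i=\prod_{j\neq i}(x-\theta_j)$,
multiplied by the Vandermonde matrix, is the diagonal matrix
$(P_i(\theta_k))$, whose determinant is $\pm\Delta^2$. So $(\iota,\sigma)$ is
block triangular, with determinant $\pm2^{n-1}\Delta\cdot\Delta^{-1}$.
\end{proof}

\begin{lemma}\label{real}
Let $f^*\in U(\R)$ be nondegenerate, with $2m$ roots in $\mathbb P^1(\R)$. There
are an open neighbourhood $W$ of $f^*$, consisting of nondegenerate forms with
$2m$ real roots, and sections $s_1,\ldots,s_r$ over $W$ with $r\leq2^m$, such
that
\[
\lambda^{-1}M(\lambda^nf,\gamma)\in\bigcup_{j=1}^rG(\R)\cdot s_j(f)
\qquad\text{for all }f\in W,\ \lambda>0,\ \gamma\in\Omega_f.
\]
\end{lemma}

\begin{proof}
Fix a nondegenerate $f$. The pencil $\lambda^{-1}M(\lambda^nf,\gamma)$ has
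invariant form $f$ and is continuous in
$(\lambda,\gamma)\in\R_{>0}\times\Omega_f$. For fixed $(\lambda,\gamma)$, the
same expression defines a section near $f$. By Lemma~\ref{jac}, all sufficiently
close pencils with invariant form $f$ therefore lie in the same $G(\R)$-orbit.
So this orbit is locally constant in $(\lambda,\gamma)$, and it depends only on
the connected component of $\Omega_f$ that contains $\gamma$.

The Iwasawa decomposition identifies $\SL_2(\R)$ with $S^1\times\R^2$, where the
first coordinate is the direction of the first column. Hence the components of
$\Omega_f$ correspond to those of $\{f>0\}\cap S^1$. For $f=f^*$ there are $2m$
of them if $m\geq1$, since $f^*$ changes sign $4m$ times on the circle, and at
most one if $m=0$. In both cases their number $r$ is at most $2^m$. Choose
representatives $\gamma_1,\ldots,\gamma_r$. The roots of $f^*$ are simple, so
every $f$ in a small neighbourhood $W$ of $f^*$ has $2m$ real roots, close to
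those of $f^*$, and the same $\gamma_j$ represent the components of $\Omega_f$.
Take $s_j(f)=M(f,\gamma_j)$.
\end{proof}

\subsection{The densities modulo $4$ and modulo odd primes}

For $q\geq1$, let $\delta(q)=\#\PP(\Z/q\Z)/q^{n(n+1)}$ be the proportion of
pencils modulo $q$ that lie in $\PP(\Z/q\Z)$. By the Chinese remainder theorem,
$\delta$ is multiplicative.

\begin{proposition}\label{density}
We have $\delta(4)\leq2^{7-n}$. For odd primes $p\leq n$, we have
\[
\delta(p)=O\bigl(p^3(n^{-1/2}+p^{-p})\bigr)
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
We have $\#\SL_2(\Z/q\Z)\leq q^3$ and $\#G(\Z/q\Z)\leq q^{n^2-1}$. The
definition of $\PP$ and the orbit--stabilizer formula thus give
\begin{equation}\label{orbstab}
\delta(q)\leq q^3\cdot\frac1{q^{n+1}}\sum_{a\in(\Z/q\Z)^{n+1}}
\frac1{\#\Stab_{G(\Z/q\Z)}T(a)}.
\end{equation}

Let $q=4$, and let $M$ be any pencil modulo $4$. For an $n\times n$ matrix $Y$
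over $\F_2$, the matrix $1+2Y$ belongs to the stabilizer of $M$ exactly when
\[
\tr Y\equiv0\quad\text{and}\quad YM+(YM)^t\equiv0\pmod2.
\]
The pencil $YM+(YM)^t$ is symmetric, and its diagonal vanishes modulo $2$
automatically. So these are $1+n(n-1)$ homogeneous linear equations in $n^2$
unknowns, and they have at least $2^{n-1}$ solutions. By (\ref{orbstab}),
$\delta(4)\leq4^3\cdot2^{1-n}=2^{7-n}$.

Now let $q=p$ be odd. By Lemma~\ref{det}, each $F\in\F_p[x]$ of degree at most
$n$ equals $f_{T(a)}(x,1)$ for at most two values of $a$. A proportion $p^{-p}$
of these $F$ are divisible by $x^p-x$, and for them we bound the summand in
(\ref{orbstab}) by $1$. For all other $F$, Lemma~\ref{stab} bounds it by
$2^{1-\omega(F)}$. It remains to show that
\begin{equation}\label{omega}
\frac1{p^{n+1}}\sum_{F\neq0,\ \deg F\leq n}2^{-\omega(F)}=O(n^{-1/2}).
\end{equation}

Let $b_d$ be the sum of $2^{-\omega(D)}$ over the monic squarefree $D$ of degree
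$d$. With $P$ running over monic irreducible polynomials, the series
$\sum_db_dz^d=\prod_P(1+\frac12z^{\deg P})$ is dominated coefficientwise by
$\prod_P(1-z^{\deg P})^{-1/2}=(1-pz)^{-1/2}$. Hence
\[
b_d\leq\binom{2d}{d}4^{-d}p^d\leq\frac{p^d}{\sqrt{d+1}}.
\]
Every nonzero $F$ is a constant multiple of $DE^2$ with $D$ monic and squarefree
and $E$ monic, and then $\omega(F)\geq\omega(D)$. For a given $D$ of degree $d$,
there are at most $p^{1+(n-d)/2}$ choices for the constant and $E$ together. So
the left side of (\ref{omega}) is at most
\[
\sum_{d=0}^n\frac{p^{-(n-d)/2}}{\sqrt{d+1}}
\leq\frac1{\sqrt{n+1}}\sum_{k\geq0}3^{-k/2}\sqrt{k+1},
\]
where we put $k=n-d$ and used $n+1\leq(d+1)(k+1)$. This proves (\ref{omega}).
\end{proof}

\section{Counting the forms that have a rational point}\label{counting}

Throughout this section, $n$ is fixed.

\subsection{A fundamental domain}

We use the following classical facts. Each $h\in G(\R)$ factors uniquely as
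$h=ut\kappa$, where $u$ is lower triangular and unipotent,
$t=\diag(t_1,\ldots,t_n)$ has positive entries with product $1$, and
$\kappa\in\SO_n(\R)$. In terms of Haar measures on the three factors,
\begin{equation}\label{haar}
dh=\prod_{i<k}\frac{t_i}{t_k}\;du\,d^\times t\,d\kappa.
\end{equation}
The Siegel set
\[
\mathfrak S=\{ut\kappa:\ |u_{ij}|\leq\tfrac12\text{ for }i>j,\quad
t_i\leq2t_{i+1}\text{ for }i<n\}
\]
contains a measurable fundamental domain $\FF$ for left multiplication by
$G(\Z)$ on $G(\R)$; see \cite[\S1]{Bo}. Finally, Minkowski's formula, which is
equivalent to the statement that $\SL_n$ has Tamagawa number $1$
(see~\cite{We82}), reads $\Vol(\FF)=\zeta(2)\cdots\zeta(n)$. Since
$\sum_{k\geq2}(\zeta(k)-1)=1$, this gives $\Vol(\FF)<3$.

\subsection{An integrable bound for the number of lattice points}

Let $\BB\subset V(\R)$ be compact. In this subsection, implied constants depend
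only on $n$ and~$\BB$.

\begin{proposition}\label{cusp}
For all $h=ut\kappa\in\mathfrak S$ and $\lambda>0$, the number of irreducible
integral pencils in $h\cdot\lambda\BB$ is
\[
\ll\lambda^{n(n+1)}\Bigl(\frac{t_1}{t_n}\Bigr)^{1/2}\prod_{i<k}\frac{t_k}{t_i}.
\]
\end{proposition}

\begin{proof}
Put $w_i=\lambda^{1/2}t_i$ and $e_{ij}=\max\{1,(w_iw_j)^{-1}\}$. Note that
$w_i\ll w_k$ for $i\leq k$. The $i$th row of $h$ has length $\ll t_i$. So for a
pencil in $h\cdot\lambda\BB$, both coefficients of the $(i,j)$ entry are
$\ll w_iw_j$. The number of integral pencils in this set is therefore
\begin{equation}\label{box}
\ll\prod_{i\leq j}(w_iw_je_{ij})^2
=\lambda^{n(n+1)}\prod_{i=1}^n\Bigl(e_{ii}\prod_{j=1}^ne_{ij}\Bigr).
\end{equation}

We may assume that one of these pencils is irreducible. For $1\leq i<n$, its top
left $i\times(n-i)$ block is nonzero, since otherwise its determinant would be a
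product of two determinants, of sizes $i$ and $n-i$. A nonzero integer
coefficient in this block gives $w_iw_{n-i}\gg1$. Thus $w_kw_j\gg1$ whenever
$k+j\geq n$, and so
\begin{equation}\label{key}
e_{ij}\ll t_k/t_i\qquad\text{whenever }k\geq i\text{ and }k+j\geq n.
\end{equation}

In the $i$th bracket on the right of (\ref{box}), apply (\ref{key}) with $k=n$
to the initial factor $e_{ii}$, and with $k=\max\{i,n-j\}$ to the factor
$e_{ij}$. Each $k>i$ is used exactly once. Hence the product of all the brackets
is $\ll\prod_{i<k}t_k/t_i$.

To gain the factor $(t_1/t_n)^{1/2}$, put $\nu=n/2$. We have just bounded the
factor $e_{1\nu}$ of the first bracket by $t_\nu/t_1$, and the initial factor
$e_{\nu\nu}$ of the $\nu$th bracket by $t_n/t_\nu$. These two bounds multiply to
$t_n/t_1$. But (\ref{key}) also gives $e_{\nu\nu}\ll1$ and $e_{11}\ll t_n/t_1$,
while $e_{1\nu}^2\leq e_{11}e_{\nu\nu}$ by definition. So in fact
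$e_{1\nu}e_{\nu\nu}\ll(t_n/t_1)^{1/2}$.
\end{proof}

Let $\PP^\irr$ be the set of irreducible pencils in $\PP(\Z)$.

\begin{corollary}\label{fatou}
For every $q\geq1$,
\[
\limsup_{\lambda\to\infty}\ \lambda^{-n(n+1)}
\int_\FF\#(\PP^\irr\cap h\cdot\lambda\BB)\,dh\ \leq\ 3\,\delta(q)\Vol(\BB).
\]
\end{corollary}

\begin{proof}
The set $\PP^\irr$ lies in $\delta(q)q^{n(n+1)}$ cosets of $qV(\Z)$. Fix $h$ and
one such coset. As $M$ runs over the points of the coset in $h\cdot\lambda\BB$,
the open cubes of side $q/\lambda$ centred at $M/\lambda$ are disjoint. They lie
in a neighbourhood of the compact set $h\cdot\BB$ that shrinks to this set as
$\lambda\to\infty$. Therefore
\[
\limsup_{\lambda\to\infty}\ \lambda^{-n(n+1)}\#(\PP^\irr\cap h\cdot\lambda\BB)
\leq\delta(q)\Vol(\BB).
\]
By Proposition~\ref{cusp}, the functions of $h$ on the left are all bounded by
one constant multiple of $(t_1/t_n)^{1/2}\prod_{i<k}t_k/t_i$. In the coordinates
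$\tau_i=t_i/t_{i+1}$, formula (\ref{haar}) shows that the integral of this bound
over $\mathfrak S$ is
\[
\ll\prod_{i=1}^{n-1}\int_0^2\tau_i^{1/2}\,\frac{d\tau_i}{\tau_i}<\infty.
\]
So Fatou's lemma allows us to move the $\limsup$ inside the integral, and the
result follows from $\Vol(\FF)<3$.
\end{proof}

\subsection{Averaging over the group}

For a bounded set $Q\subset U(\R)$, let $N(Q)$ be the number of
$f\in Q\cap U(\Z)$ such that $f$ is irreducible over $\Q$ and $z^2=f(x,y)$ has a
rational point.

\begin{proposition}\label{count}
Every nondegenerate $f^*\in U(\R)$ has an open neighbourhood $W$ such that, for
all compact $Q\subset W$ and all $q\geq1$,
\[
\limsup_{X\to\infty}\frac{N(XQ)}{X^{n+1}}\leq3\cdot2^{n/2+1}\,\delta(q)\Vol(Q).
\]
\end{proposition}

\begin{proof}
Take $m$, $W$ and $s_1,\ldots,s_r$ from Lemma~\ref{real}. By Lemma~\ref{jac},
after shrinking $W$ we can choose a compact neighbourhood $G_0$ of $1$ in
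$G(\R)$ such that each map $(h,f)\mapsto h\cdot s_j(f)$ is injective on
$G_0\times W$. By the same lemma, the compact sets $\BB_j=G_0\cdot s_j(Q)$
satisfy
\begin{equation}\label{vol}
\Vol(\BB_j)=2^{n-1}\Vol(G_0)\Vol(Q).
\end{equation}

Put $\lambda=X^{1/n}$, and consider a form $Xf$ counted by $N(XQ)$, where
$f\in Q$. Proposition~\ref{point} gives a pencil $M=M(Xf,\gamma)\in\PP^\irr$.
By Lemma~\ref{real}, we have $h_0\cdot M=\lambda s_j(f)$ for some $j$ and some
$h_0\in G(\R)$. The stabilizer of $M$ in $G(\Z)$ is $\{\pm1\}$ by
Lemma~\ref{stab}. The sets $\FF^{-1}\xi$, for $\xi\in G(\Z)$, tile the
unimodular group $G(\R)$. Hence the orbit $\mathcal O=G(\Z)\cdot M$ satisfies
\begin{equation}\label{unfold}
\begin{split}
2\int_\FF\#(\mathcal O\cap h\cdot\lambda\BB_j)\,dh
&=\sum_{\xi\in G(\Z)}\Vol\{h\in\FF:h^{-1}\xi\cdot M\in\lambda\BB_j\}\\
&=\Vol\{h\in G(\R):h\cdot M\in\lambda\BB_j\}.
\end{split}
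\end{equation}

The last set contains $G_0\xi h_0$ for every $\xi\in G(\R)$ that fixes $s_j(f)$.
These translates of $G_0$ are disjoint, because $h\mapsto h\cdot s_j(f)$ is
injective on $G_0$. Over $\R$, the form $f$ has $2m$ linear and $n/2-m$
quadratic irreducible factors, so Lemma~\ref{stab} provides at least
$2^{n/2+m-1}$ such $\xi$. Thus (\ref{unfold}) is at least
$2^{n/2+m-1}\Vol(G_0)$.

Distinct forms give disjoint orbits $\mathcal O\subset\PP^\irr$. Summing over
the forms, we obtain
\[
2^{n/2+m-2}\Vol(G_0)\,N(XQ)\leq
\sum_{j=1}^r\int_\FF\#(\PP^\irr\cap h\cdot\lambda\BB_j)\,dh.
\]
Divide by $X^{n+1}=\lambda^{n(n+1)}$, and use Corollary~\ref{fatou},
formula~(\ref{vol}) and $r\leq2^m$. This gives
\[
\limsup_{X\to\infty}\frac{N(XQ)}{X^{n+1}}
\leq\frac{2^m\cdot3\,\delta(q)\cdot2^{n-1}\Vol(Q)}{2^{n/2+m-2}}
=3\cdot2^{n/2+1}\,\delta(q)\Vol(Q).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

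Fix $g$ and $q$. There are $\sim(2X)^{n+1}$ integral forms of height at most
$X$. Those that are reducible over $\Q$, which include the degenerate ones, have
density zero. Indeed, such a form is irreducible modulo no prime, whereas the
proportion of forms over $\F_p$ that are irreducible tends to $1/n$ as
$p\to\infty$. With $I=[-1,1]^{n+1}\subset U(\R)$, we thus have
\[
1-\rho_g=\limsup_{X\to\infty}\frac{N(XI)}{X^{n+1}\Vol(I)}.
\]

Let $\varepsilon>0$. The degenerate forms in $I$ make up a compact set of
measure zero. Cut $I$ into equal closed cubes, so small that those meeting this
set have total volume less than $\varepsilon$. For large $X$, the dilates of
these cubes by $X$ contain at most $\varepsilon X^{n+1}$ integral forms. The
union of the other cubes is compact, and it is covered by the neighbourhoods $W$
of Proposition~\ref{count}. After a further subdivision, each of these cubes
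lies in a single $W$. We sum Proposition~\ref{count} over them and let
$\varepsilon\to0$, to find that
\begin{equation}\label{final}
1-\rho_g\leq3\cdot2^{g+2}\,\delta(q)\qquad\text{for all }g\geq1\text{ and }q\geq1.
\end{equation}
Since $\delta(4)\leq2^{5-2g}$ by Proposition~\ref{density}, the choice $q=4$
gives $1-\rho_g\leq384\cdot2^{-g}$.

Now let $g$ be large, and take $q$ to be $4$ times the product of the primes $p$
with $n^{1/7}<p\leq2n^{1/7}$. Each such prime is odd, is at most $n$, and
satisfies $p^{-p}\leq n^{-1/2}$. Proposition~\ref{density} gives
$\delta(p)=O(n^{3/7-1/2})=O(n^{-1/14})$, so $\delta(p)\leq n^{-1/15}$ once $g$ is
large enough. By Chebyshev's estimates, the number of these primes is at least a
constant multiple of $n^{1/7}/\log n$. Since $\delta$ is multiplicative,
(\ref{final}) yields
\[
1-\rho_g\leq384\cdot2^{-g}\prod_{n^{1/7}<p\leq2n^{1/7}}\delta(p)
\leq384\cdot2^{-g-\eta g^{1/7}}
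\]
for an absolute constant $\eta>0$ and all large $g$. This proves (\ref{rate}),
and with it Theorem~\ref{main}.\qed

\end{document}
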